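\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\ins}{\mathsf{ins}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\crs}{\mathsf{cr}}
\newcommand{\mincr}{\mathsf{mincr}}

\title{Excluding a minor with a tight surface and few apices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $H$ be a graph on $t$ vertices. The local form of the Graph Minor Structure Theorem says that, around a large wall, an $H$-minor-free graph almost embeds in a surface where $H$ does not embed. Thilikos and Wiederrecht proved this with $2^{\mathsf{poly}(t)}$ apex vertices, and Gorsky, Seweryn, and Wiederrecht with $\Ocal(t^{112})$.

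We prove that $\Ocal(t^4\log^3t)$ apex vertices suffice. The surface is still one where $H$ does not embed, there are fewer than $t^2$ vortices, and the width of the vortices and the order of the wall are polynomial in $t$. We also show that $(1-o(1))t^2/12$ apex vertices are necessary for $H=K_t$, whatever bounds are allowed for the vortices and the wall.
\end{abstract}
\medskip
\noindent\textbf{Keywords:} Graph minor, Graph structure theorem, Apex vertex, Euler genus.

\section{Introduction}

The Graph Minor Structure Theorem of Robertson and Seymour \cite{RS16} describes graphs without a fixed minor by means of surfaces, vortices, and apices. We first fix these terms. A graph $G$ has an \emph{$(a,b,d)$-almost embedding} in a surface $\Sigma$ if there is a set $A$ of at most $a$ vertices, the \emph{apices}, such that $G-A=G_0\cup G_1\cup\dots\cup G_{b'}$ with $b'\le b$, where
\begin{enumerate}
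\item $G_0$ is embedded in $\Sigma$, and there are disjoint closed disks $\Delta_1,\dots,\Delta_{b'}$ such that $\Delta_i$ meets $G_0$ exactly in $V(G_0)\cap V(G_i)$, and does so on its boundary, and
\item the \emph{vortices} $G_1,\dots,G_{b'}$ are pairwise disjoint, and $G_i$ has a path decomposition of width at most $d$ whose bags are indexed by the vertices on the boundary of $\Delta_i$, in their order, each bag containing its index.
\end{enumerate}

\paragraph{Local structure theorems.}
The core of the theorem concerns the part of $G$ that holds a given wall $W$. The \emph{torso} of a set $X\subseteq V(G)$ is obtained from $G[X]$ by turning the neighbourhood of each component of $G-X$ into a clique. Thus $G$ is a clique sum of this torso and one graph for each component. We call $X$ \emph{$W$-central} if no component of $G-X$ contains a row of $W$. A minor model is \emph{controlled} by $W$ if no small separation cuts a branch set off from $W$; see Section~\ref{sec:prelim}.

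\begin{proposition}[Local Structure Theorem]\label{prop:lst}
There are functions $f,d,g$ such that for every graph $H$ on $t\ge5$ vertices and every graph $G$ with a wall $W$ of order at least $g(t)$, either
\begin{enumerate}
\item $G$ contains a model of $H$ controlled by $W$, or
\item the torso of some $W$-central set has an $(f(t),t^2,d(t))$-almost embedding in a surface \textbf{where $H$ does not embed}.
\end{enumerate}
\end{proposition}

Robertson and Seymour gave no explicit bounds. Kawarabayashi, Thomas, and Wollan \cite{KTW} obtained bounds $2^{\mathsf{poly}(t)}$, but for surfaces of Euler genus $\Ocal(t^2)$. Thilikos and Wiederrecht \cite[Theorem 1.4]{TW} reached the same bounds with a surface where $H$ does not embed. Gorsky, Seweryn, and Wiederrecht \cite{GSW} made all three functions polynomial, with $f(t),d(t)\in\Ocal(t^{112})$ and $g(t)\in\Ocal(t^{115})$.

\subsection{Our contribution}

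We improve the number of apices.

\begin{theorem}\label{thm:main}
Proposition~\ref{prop:lst} holds with $f(t)\in\Ocal(t^4\log^3t)$ and with polynomials $d$ and $g$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $t\ge8$, and let $b,d,r$ be arbitrary. There is a $K_t$-minor-free graph with a wall $W$ of order at least $r$ such that the following holds. If the torso of a $W$-central set has an $(a,b,d)$-almost embedding in a surface where $K_t$ does not embed, then $a>(t-3)(t-4)/12-1$.
\end{theorem}

So the optimal exponent of $f$ lies between $2$ and $4$. We do not determine it. Our polynomials $d$ and $g$ have larger degree than those of \cite{GSW}, and we claim no new bound for the global form of the theorem.

\paragraph{Outline of the proof.}
We start from the decomposition of \cite{GSW} and give almost all of its apices back. Fewer than $t^2$ of them have neighbours all over the surface. The others attach inside polynomially many disks that are far apart (Section~\ref{sec:frames}). This distinction goes back to Dvo\v{r}\'ak and Thomas \cite{DT}. Two disks that communicate can be merged into one vortex at the price of a handle, a device also used in \cite{MPP}. The difficulty is that we must not add so many handles that $H$ embeds.

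We therefore pay for a handle only if it can be used to build $H$. In Section~\ref{sec:bands} we show that a \emph{band} of $\Ocal(t^2)$ parallel paths between two disks is as good as a handle, however the bands are arranged in a forest. We also show that all but $\Ocal(t^4\log^3t)$ paths of a linkage between two classes of disks lie in such bands, unless $K_t$ is a minor. In Section~\ref{sec:local}, a reduction lemma for element-connectivity turns this statement about one linkage into a small set of vertices that cuts all remaining connections. Minors are built with a polynomial routing lemma, proved in Section~\ref{sec:routing}.

\section{Preliminaries}\label{sec:prelim}

Surfaces are compact and connected, and have no boundary unless one is mentioned. Embedded graphs may have parallel edges. The \emph{length} of a curve with respect to an embedded graph is the number of times it meets the graph. A \emph{linkage} is a set of disjoint paths.

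\paragraph{Walls and $\Sigma$-decompositions.}
We follow \cite{KTW,TW}. The \emph{majority side} of a separation of order less than that of $W$ is the side containing a row and a column of $W$. A model of a $t$-vertex graph is \emph{controlled} by $W$ if, for every separation of order less than $t$, every branch set meets the majority side.

A \emph{$\Sigma$-decomposition} distributes the edges of a graph, drawn with crossings in $\Sigma$, among closed disks called \emph{cells}. The boundaries of the cells meet the drawing only in vertices, the \emph{nodes}, and distinct cells share only nodes. A cell with more than three nodes is a \emph{vortex}. Its \emph{depth} is the largest size of a linkage in the cell between two disjoint segments of its boundary. A \emph{cross} is a pair of disjoint paths whose ends alternate on the boundary. We use two facts from \cite{RS9}, see also \cite{KTW}. A cell without a cross can be subdivided into cells that are not vortices (the Two Paths Theorem). A vortex of depth $d$ has a path decomposition along its nodes in which consecutive bags share at most $d$ vertices.

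A wall is \emph{flat} in a decomposition if it lies in a disk without vortices and none of its cycles lies in one cell. It then appears there in its standard plane drawing, up to the interiors of cells.

\begin{proposition}[{\cite[Theorem 15.1]{GSW}}]\label{prop:gsw}
There is a polynomial $\pi=\pi(t)$ such that for all $r\ge3$ and every graph $G$ with a wall $W$ of order at least $\pi r$, either $G$ has a model of $K_t$ controlled by $W$, or the following exist: a set $B_0$ of at most $\pi$ vertices, a surface $\Sigma$ of Euler genus at most $\pi$, and a $\Sigma$-decomposition of $G-B_0$ with at most $\pi$ vortices, each of depth at most $\pi$, in which an $r$-subwall of $W$ is flat.
\end{proposition}

\paragraph{Distance on a surface.}
A tangle of order $\theta$ in a connected embedded graph $\Gamma$ is \emph{respectful} if every simple closed curve meeting $\Gamma$ only in vertices, and fewer than $\theta$ times, bounds a disk on its small side. The \emph{atoms} are the vertices, edges, and faces. For a closed walk $Q$ of fewer than $2\theta$ edges in the radial graph, $\ins(Q)$ is the union of $Q$ and the small disks of its cycles. For distinct atoms $x,y$, let $\dist(x,y)$ be half the least number of edges of such a walk with $x$ and $y$ in $\ins(Q)$, or $\theta$ if there is none. This is a metric \cite{RS11}.

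\begin{proposition}[{\cite[(9.2)]{RS14}}]\label{prop:zone}
For a vertex or face $x$ and $2\le R\le\theta-3$, some cycle of $\Gamma$ bounds a disk that has all atoms at distance less than $R$ from $x$ in its interior and contains only atoms at distance at most $R+2$.
\end{proposition}

\paragraph{Curves.}
Write $\crs(\Gamma,D)$ for the length of a closed curve $D$, and $\mincr(C,D)$ for the least number of crossings between curves homotopic to $C$ and $D$.

\begin{proposition}[Schrijver \cite{Sch}]\label{prop:sch}
Let $\Gamma$ be embedded in a surface, and let $C_1,\dots,C_k$ be disjoint simple closed curves, none null-homotopic. Then $\Gamma$ has disjoint cycles homotopic to them if and only if $\crs(\Gamma,D)\ge\sum_i\mincr(C_i,D)$ for all closed curves $D$, with strict inequality when $D$ is doubly odd. Here $D$ is \emph{doubly odd} if it is the product of two closed curves $D_1,D_2$, based at a point off $\Gamma$, with $\crs(\Gamma,D_j)\not\equiv\sum_i\mincr(C_i,D_j)\pmod2$ for $j=1,2$.
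\end{proposition}

\begin{proposition}[Matou\v{s}ek, Sedgwick, Tancer, and Wagner \cite{MSTW}]\label{prop:mstw}
\leavevmode
\begin{enumerate}
\item Given two systems of at most $n$ disjoint arcs in a surface with boundary, a homeomorphism fixing the boundary moves the first so that it crosses the second $\Ocal(n^4)$ times.
\item Given a graph embedded in a non-orientable surface, some non-separating simple closed curve with orientable complement crosses each edge $\Ocal(1)$ times.
\end{enumerate}
\end{proposition}

\paragraph{Linkages and minors.}
A \emph{railed annulus} in a plane graph consists of disjoint nested cycles and disjoint paths, the \emph{rails}, that meet the cycles in order, each in one subpath. We need the next result only for two paths.

\begin{proposition}[Golovach, Stamoulis, and Thilikos \cite{GST}]\label{prop:comb}
There is an odd constant $c_0$ with the following property. Suppose a graph consists of a plane annulus, which is the region of a railed annulus with $c_0$ cycles and $c_0$ rails, and two disjoint graphs attached to its inner and outer cycle. If two disjoint paths have their ends off the annulus, then there are two disjoint paths with the same ends that use only rails between the two neighbours of the middle cycle.
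\end{proposition}

In a graph with an independent set of \emph{roots}, let $\kappa(x,y)$ be the least number of non-root vertices separating the roots $x$ and $y$.

\begin{proposition}[Chekuri and Korula \cite{CK}]\label{prop:ck}
For every edge between two non-roots, deleting it or contracting it preserves $\kappa(x,y)$ for all pairs of roots.
\end{proposition}

By the theorem of Kostochka \cite{Kos} and Thomason \cite{Tho}, we can fix a power of two
\[ u\in\Theta(t\sqrt{\log t}) \]
such that every non-empty simple graph with at least $u/36$ times as many edges as vertices has a $K_{t+1}$-minor. We take the constant in $u$ sufficiently large.

\section{Routing on a surface}\label{sec:routing}

The following is a polynomial version of a theorem of Robertson and Seymour \cite{RS7}; see \cite{GHR} for earlier explicit bounds of this kind.

\begin{lemma}\label{lem:route}
There is a constant $c$ such that the following holds with $\rho=cn^5$. Let $S$ be a surface with boundary and $1-\chi(S)\le n$. Let $\Gamma$ be a connected graph in $S$ whose faces are disks and which meets $\partial S$ only in vertices of degree one. Let $T$ be a set of at most $n$ of these vertices. Suppose that
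\begin{enumerate}
\item every closed curve of length less than $\rho$ is null-homotopic,
\item the boundary circles have disjoint collars, and every curve across a collar has length at least $\rho$, and
\item $\Gamma$ has disjoint paths $Q_v$, $v\in T$, where $Q_v$ starts at $v$ and crosses its collar.
\end{enumerate}
If disjoint arcs in $S$ pair up $T$, then disjoint paths in $\Gamma$ pair up $T$ in the same way.
\end{lemma}

\begin{proof}
We first put the system $\Ccal$ of arcs in good position. Triangulate $S$ by adding the boundary edges and a vertex in each face. A walk of $j$ edges is homotopic to a curve of length at most $j+1$. A curve of length $\ell$ is homotopic, after moving its ends to vertices, to a walk of $\Ocal(\ell+1)$ edges. Perturb the unit edge lengths so that shortest paths are unique.

Take a forest of shortest paths to $\partial S$ and a spanning tree of the dual of the other interior edges. Each of the $1-\chi(S)$ leftover edges, with two paths of the forest, gives an arc. Made disjoint, these arcs cut $S$ into a disk. Two shortest paths meet in at most one subpath, so every shortest path can be perturbed to cross these arcs $\Ocal(n)$ times in total. By Proposition~\ref{prop:mstw} we may assume that $\Ccal$ consists of $\Ocal(n^4)$ chords of the disk. Every shortest path is then homotopic to a curve crossing $\Ccal$ only $\Ocal(n^5)$ times.

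By (1), a walk of at most $\rho/4$ edges is homotopic to a shortest path. For large $c$ we conclude:
\begin{quote}
$(*)$ every closed curve, and every curve with ends on $\partial S$, of length $\ell\ge\rho$ is homotopic to one that crosses $\Ccal$ fewer than $\ell$ times.
\end{quote}
An isotopy fixing $\partial S$ preserves $(*)$. We may thus also assume that $\Ccal$ meets the collars exactly in the paths $Q_v$.

For each arc of $\Ccal$, attach a rectangle to $\partial S$ at its two ends, and add a new edge along the rectangle. Close the surface by gluing one sphere with holes to all its boundary circles. The arcs and new edges form disjoint closed curves $C_i$. For each $i$, some closed curve outside $S$ crosses the $i$th new edge once and no other. So $C_i$ is not null-homotopic, and a cycle homotopic to $C_i$ uses the $i$th new edge and no other. It remains to verify the conditions of Proposition~\ref{prop:sch}.

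Let $D$ be a closed curve, which we may take transversal to $\partial S$. If $D\subseteq S$, the inequality follows from (1) and $(*)$, and it is strict unless $D$ misses the graph. Otherwise split $D$ at $\partial S$. A part in $S$ of length less than $\rho$ stays in a collar. Such parts, and the parts outside $S$, meet the $C_i$ only in points of the graph. Replace the other parts using $(*)$. This proves the inequality. Equality forces every point of $D$ on the graph to be a crossing with some $C_i$, and every such crossing to be on the graph. The parities then agree for each factor of $D$, so $D$ is not doubly odd.
\end{proof}

\section{Frames}\label{sec:frames}

Until the end of Section~\ref{sec:local} we fix $H$, $G$, and $W$, and \textsl{assume that $G$ has no model of $H$ controlled by $W$}. Then it has no such model of $K_t$ either. Put
\[ n=u^7,\qquad M=3\pi+2t^2,\qquad b_0=3\pi+\pi M. \]
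We then choose $N$, $\Lambda$, $\theta$, $q$, and the order of $W$, in this order. Each is a polynomial in $t$ that is large enough in terms of the earlier ones.

\subsection{The skeleton}

Apply Proposition~\ref{prop:gsw}. After splitting cells, we may assume that every non-vortex cell is connected and that any two of its nodes are joined in it by a path avoiding the third. The \emph{skeleton} $\Gamma$ is the embedded graph obtained by replacing each non-vortex cell by a clique on its nodes, and each vortex by a new vertex, a \emph{hub}, adjacent to its nodes. The rows and columns of the flat subwall become paths of $\Gamma$, and an inner row and an inner column share a node. We keep only the component of $\Gamma$ that contains them. They define a tangle of order $\theta$, whose big sides are those containing a row.

Suppose a curve $\gamma$ shows that this tangle is not respectful. We may assume that $\gamma$ does not enter a triangle that replaces a cell. Cut the surface and $\Gamma$ along $\gamma$, duplicating the vertices on $\gamma$, and cap the new boundaries with disks. Keep the component of the surface, and of $\Gamma$, that contains the rows. The Euler genus drops. The rows and columns missed by $\gamma$ still form a flat wall, because $\gamma$ cannot lie in one of its bricks.

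We record the cut in a set $B_1\subseteq V(G)$, initially empty. Add to $B_1$ the nodes on $\gamma$. For each hub on $\gamma$, add at most $\pi$ vertices that separate, within its vortex, the nodes on the two sides of $\gamma$. They exist by Menger's theorem. Each copy of the hub now represents its own part of the vortex.

After at most $\pi$ cuts, $\Gamma$ is $2$-cell embedded in a surface $\Sigma_0$ and its tangle is respectful. Let $B=B_0\cup B_1$. A vertex of $G-B$ that is not represented in $\Gamma$ is \emph{stray}; its neighbours are stray or in $B$. Every other vertex of $G-B$ has a \emph{location} in $\Gamma$: itself if it is a node, and otherwise a node of its cell or the hub representing it. Let $X_0$ consist of the hubs that were never duplicated and the faces containing caps. We have:
\begin{enumerate}
\item[(S1)] $|B_0|\le\pi$, $|B_1|\le\pi(\pi+1)\theta$, and $|X_0|\le3\pi$.
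\item[(S2)] All hubs, all copies of vertices of $B_1$, and the locations of all neighbours of $B_1$ are within distance $10$ of $X_0$.
\item[(S3)] There are $q$ nodes, the \emph{anchors}, in distinct rows and distinct columns of $W$ and pairwise at distance $\theta$.
\end{enumerate}
For (S2), note that a duplicated vertex is incident with a face containing a cap. This persists, since such a face crossed by a later curve merges with the new caps. For (S3), take nodes on the diagonal of the flat wall, $3\theta$ rows and columns apart and as far from the perimeter. A radial walk $Q$ of fewer than $2\theta$ edges misses two rows and two columns that form a cycle separating two given anchors. This cycle avoids the connected set $\ins(Q)$, which therefore cannot contain both.

\begin{lemma}\label{lem:disk}
For a vertex or face $x$ and $N\le R\le\theta/4$, there is a closed disk $\Delta(x,R)$ bounded by a cycle of $\Gamma$ such that
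\begin{enumerate}
\item it has all atoms at distance at most $R$ from $x$ in its interior, and contains only atoms at distance at most $R+3$, and
\item any two vertices on its boundary are joined in it by a radial path of at most $2R+4$ edges.
\end{enumerate}
If $R\le\theta/8$, then strictly between the boundaries of $\Delta(x,R)$ and $\Delta(x,R+\Lambda)$ there is a railed annulus around $x$ with $N$ rails and $2N+1$ cycles.
\end{lemma}

\begin{proof}
Take a minimal disk satisfying (1); one exists by Proposition~\ref{prop:zone}. Let $\varphi$ be a face in the disk incident with a boundary edge. Then $\varphi$ or one of its vertices is within distance $R$ of $x$. Otherwise the connected union of the atoms within distance $R$ avoids the closure of $\varphi$, and a smaller cycle encloses it. So each boundary vertex is within two radial edges of a closed walk $Q$ of at most $2R$ edges with $x$ in $\ins(Q)$. Two such walks meet, or one lies in the inside of the other. In the second case both vertices are within two edges of the outer walk. This gives (2).

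The cycles $C_i=\partial\Delta(x,R+4i)$, $1\le i<\Lambda/4-1$, are disjoint and nested. If fewer than $N$ disjoint paths join the first to the last, a simple closed curve of length less than $N$ runs between them around $x$. Its small side is not the outer side, which contains two anchors. So the curve is within distance $N$ of $x$, contradicting (1).

Choose $N$ such paths with as few edges outside the cycles as possible, and let $e$ be such an edge, on a path $P$. In the union of the paths and cycles, $e$ and one vertex of each other path separate the first cycle from the last. Hence fewer than $N$ cycles meet both parts of $P-e$. Consequently, between two visits to $C_i$, no path reaches $C_{i\pm N}$. Now $C_i$ contains a connection between any two cyclically consecutive paths. Joining these connections along the paths gives a cycle that meets each path in one subpath and stays between $C_{i-N}$ and $C_{i+N}$. Do this for $2N+1$ well-separated values of $i$.
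\end{proof}

\subsection{Cuffs and sketches}

A \emph{frame} consists of at most $b_0$ vertices or faces $x_i$, the \emph{centres}, with radii $N\le R_i\le\theta/8$, such that
\[ \dist(x_i,x_j)>R_i+R_j+2\Lambda+6\qquad(i\ne j), \]
and every atom within distance $N$ of $X_0$ is within distance $R_i$ of some $x_i$. We call $\Delta(x_i,R_i)$ an \emph{inner disk} and $\Delta_i=\Delta(x_i,R_i+\Lambda)$ an \emph{outer disk}. The outer disks are disjoint.

Given a frame, obtain $\widetilde G$ from $G$ by replacing with a clique every non-vortex cell that has no node in the interior of an inner disk. Outside the inner disks, $\Gamma$ is a subgraph of $\widetilde G$. For each centre take the railed annulus of Lemma~\ref{lem:disk}, with cycles $C_1,\dots,C_{2N+1}$ from the inside out. On each rail choose a vertex of $C_{N+1}$, a \emph{terminal}. Strictly between $C_N$ and $C_{N+2}$, delete all vertices and edges that are not on rails. Draw a closed curve through the terminals in the cleared region, a \emph{cuff}, and remove the open disk it bounds.

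This leaves a surface $S$ bounded by the cuffs, containing a graph $\Gamma^{\rm out}$. Let $J$ be the rest of $\widetilde G$: the parts inside the cuffs, the set $B$, and the stray vertices, without any edges from $B$ to $\Gamma^{\rm out}$. The graphs $J$ and $\Gamma^{\rm out}$ share only the terminals, which have degree one in each.

A \emph{sketch} is a graph with at most $n$ vertices and edges, embedded in $S$, that meets $\partial S$ only in terminals and has degree one there. Its other vertices are \emph{free}.

\begin{lemma}\label{lem:sketch}
Let $F$ be a sketch and $J_0\subseteq J$ a forest. Then $F\cup J_0$ has no model of $H$ or $K_t$ in which every branch set contains a free vertex.
\end{lemma}

\begin{proof}
Attach $t$ new leaves to each free vertex. Assign to every free vertex, including the new ones, its own anchor at distance at least $\theta/2$ from all centres. Each centre rules out at most one anchor. Construct cuffs around these anchors as above, with radius $N$. By a homeomorphism of $S$, place each free vertex in its new hole, with its edges leaving through terminals.

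We apply Lemma~\ref{lem:route} to the smaller surface. Its Euler characteristic and the number of terminals used are bounded independently of $N$, so we may assume $N>\rho$. The outer halves of the railed annuli give conditions (2) and (3). For (1), consider a closed curve of length less than $\rho$. If it enters a cleared region, it stays in a collar and misses a rail, so it is null-homotopic. Otherwise it is homotopic to a radial walk $Q$ of fewer than $2\rho$ edges. No centre or chosen anchor lies in $\ins(Q)$, as all radii are at least $N$. So $\ins(Q)$ avoids all holes, and again the curve is null-homotopic.

Thus the edges of $F$ are realised by disjoint paths. Realise each free vertex by a tree in its hole that contains the anchor. With $J_0$ we obtain a subgraph of $\widetilde G$ that uses at most two edges of each replaced cell, since all its cycles pass through terminals. By our assumption on cells, the model lifts to $G$. Every branch set contains $t$ anchors. A separator of size less than $t$ misses the row through one of them, and this row lies on the majority side. So the model is controlled by $W$, a contradiction.
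\end{proof}

We often use an \emph{access disk} for a list of cuffs. This is a disk in $S$ that meets each listed cuff in one interval containing its terminals, in the order of the list, and meets no other cuff.

\begin{lemma}\label{lem:private}
In every frame the following hold.
\begin{enumerate}
\item $J$ has no linkage of $t^2$ paths between terminals in which each path has an end on a cuff containing no other end.
\item $J$ does not contain $\binom t2$ disjoint crosses, each with its four ends on its own cuff.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), keep $t(t-1)$ paths and call one such end of each \emph{private}. Match the other ends consecutively in an access disk. This gives $\binom t2$ disjoint connections between private ends. The private ends lie on distinct cuffs, so we can draw $t$ disjoint stars, outside the access disk, that reach them in any prescribed way. This gives $K_t$.

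For (2), draw $t$ curves in a disk, any two crossing once, and join each two by an edge near their crossing. Move the crossings onto the cuffs and replace them by the crosses. In both cases we contradict Lemma~\ref{lem:sketch}.
\end{proof}

\subsection{Returning the apices}

\begin{lemma}\label{lem:wide}
There are a set $A_0\subseteq B_0$ with $|A_0|<t^2$ and a frame such that all locations of neighbours of $B\setminus A_0$ lie in the interiors of inner disks.
\end{lemma}

\begin{proof}
Put $R'=2\Lambda+6$ and $R^*=8b_0^2R'$. Let $X\supseteq X_0$ be a set of at most $b_0$ vertices and faces, and $R'\le R\le R^*$. We claim that some frame with centres in $X$ and radii at most $b_0^2R$ covers all atoms within distance $R$ of $X$. Start with singleton clusters, and give a cluster of size $s$ the radius $s^2R$. Suppose clusters of sizes $s_1\ge s_2$ have centres within distance $(s_1^2+s_2^2+1)R$. Merge them, keeping the first centre. The covering property persists because $s_1^2+2s_2^2+1\le(s_1+s_2)^2$. When no merge applies we have a frame.

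Let $A_0$ consist of the vertices of $B_0$ that have $M$ neighbours with locations pairwise at distance at least $R^*$. Suppose $|A_0|\ge t^2$. For each of $t^2$ such vertices, greedily choose two of these locations, all at distance at least $R^*/2$ from $X_0$ and from each other. This is possible because each point to be avoided rules out at most one of the $M$ candidates. Add them, with radius $N$, to the frame given by the claim for $X_0$ and $R'$. By (S2), their disks contain no hubs and no vertices of $B_1$. So each chosen neighbour is joined within its disk to a terminal. This contradicts Lemma~\ref{lem:private}(1).

For each vertex of $B_0\setminus A_0$, take a maximal set of locations of its neighbours that are pairwise at distance at least $R^*$. Apply the claim with $R=R^*$ to the union of these sets and $X_0$.
\end{proof}

We fix this frame, let $b$ be its number of cuffs, and delete $A_0$ from $J$. Let $J^+$ be obtained from $J$ by adding, for each cuff, a root adjacent to its terminals.

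\begin{lemma}\label{lem:active}
There are a set $Z_0$ of at most $3t^2$ vertices of $J$ and at most $3t^2$ \emph{active} cuffs such that every path of $J-Z_0$ between distinct cuffs joins two active cuffs.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:private}(1) and Gallai's theorem on $A$-paths \cite{Gal}, at most $2t^2$ vertices of $J^+$ meet all paths between distinct roots. Let $U$ be the set of roots among them. By the same lemma and Menger's theorem, at most $t^2$ vertices of $J^+-U$ meet all paths from the other roots to the terminals of the cuffs of $U$. The non-roots of these two sets form $Z_0$, and their roots give the active cuffs.
\end{proof}

\section{Bands}\label{sec:bands}

A \emph{band} is a rectangle attached to the boundary of a surface along two opposite sides, its \emph{feet}, with or without a twist. The following lemma is used twice. The idea of drawing curves along the boundary of a growing ribbon surface is related to the construction of canonical loops in \cite{LPVV}.

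\begin{lemma}\label{lem:nest}
Let $R$ be a disk with $K$ bands attached, and let $I$ be a boundary interval of the disk that avoids the feet. Then $R$ contains at least $K/2$ disjoint arcs with nested ends in $I$ such that
\begin{enumerate}
\item each arc consists of two disjoint stretches along the boundary of the disk with some of the bands attached, and one passage through a further band, and
\item the vectors recording how often each arc passes through each band are linearly independent modulo $2$.
\end{enumerate}
In particular, each arc passes through each band at most twice.
\end{lemma}

\begin{proof}
Order the boundary of the disk, starting after $I$. Attach the bands in decreasing order of their first feet. Let $F_i$ be the boundary circle containing $I$ after $i$ bands. The first foot of band $i$ precedes all earlier feet, so it lies on $F_{i-1}$. Call $i$ \emph{good} if the second foot does too. A good step increases the number of boundary circles by at most one, and any other step decreases it by one. So at least $K/2$ steps are good.

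For good $i$, follow $F_{i-1}$ from $I$ to the first foot, pass through band $i$, and follow $F_{i-1}$ from the second foot on to $I$. Draw later arcs closer to the boundary. The arcs are then disjoint and nested, and their vectors form a triangular system.
\end{proof}

\subsection{Wide bands are as good as handles}

\begin{lemma}\label{lem:forest}
Attach $h$ bands to a surface $S$ so that they form a forest on its boundary circles. Let $\Sigma^*$ be obtained by capping all boundary circles of the result with disks. If a graph $H$ with $m$ edges embeds in $\Sigma^*$, then it embeds in the union of $S$ and the bands, with its vertices in $S$ and with $\Ocal(m)$ arcs through each band.
\end{lemma}

\begin{proof}
We may assume $h\ge1$. Cutting $S$ along arcs between circles in different trees, we may assume that the bands form a spanning tree. There is then a single cap. The bands, the cap, and collars of the circles form a sphere $U$ with $h+1$ holes. Orient $U$. If $S$ is orientable, call a hole positive or negative according to whether the two orientations agree there. Otherwise call all holes positive.

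\smallskip\noindent\textsl{Reduction to a path.}
Walk along the boundary of the cap, stopping once at each hole. This links the holes in a path by disjoint arcs that use each band at most twice in total. Now go along one side of this path, stopping at the positive holes, and return along the other, stopping at the negative ones. We obtain disjoint arcs $\alpha_1,\dots,\alpha_h$ that link the holes in a path with at most one change of sign. They avoid the cap and use each band at most four times in total.

Remove a small open disk $O$ from the cap. In $U-O$ take disjoint arcs $\lambda_1,\dots,\lambda_h$ with ends on $\partial O$, where $\lambda_i$ crosses $\alpha_i$ once and no other $\alpha_j$. They form a \emph{nested system}: they are two-sided, their ends appear as $\lambda_1\dots\lambda_h\lambda_h\dots\lambda_1$, and cutting along them leaves a connected surface, here a copy of $S$. If this surface is orientable, at most one $\lambda_j$ is reglued against its orientation.

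It suffices to embed $H$ in $\Sigma^*-O$ with $\Ocal(m)$ crossings on each $\lambda_i$. Pushing $H$ away from $O$ then turns these crossings into passages along $\alpha_i$. By the classification of surfaces, two nested systems of $h$ arcs are equivalent under a homeomorphism if both cut surfaces are non-orientable, or if both are orientable with the same reversing indices. So we may fix an embedding of $H$ and look for a nested system of the required type with $\Ocal(m)$ crossings on each arc.

\smallskip\noindent\textsl{The orientable step.}
Let a graph with $m'$ edges be drawn in an orientable surface with boundary and with at least $k$ handles. Let $I$ be a boundary interval that avoids it. We claim that there is a subsurface $R$ with $k$ handles and one boundary circle, containing $I$, and $k$ disjoint nested arcs in $R$ with ends in $I$ and connected complement in $R$, such that $\partial R$ and each arc have at most $2m'$ crossings with the graph.

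Extend the graph to a cellular one, and take a ribbon neighbourhood of its dual that contains $I$. A spanning tree gives a disk. While the current subsurface has one boundary circle and less than the full genus, two further edges interlace on its boundary. Adding them adds a handle and keeps one boundary circle. After $k$ steps we have $R$, a disk with $2k$ bands. Lemma~\ref{lem:nest} gives $k$ arcs, each running along each dual edge at most twice. They are independent in $H_1(R;\mathbb Z_2)\cong H_1(R,\partial R;\mathbb Z_2)$, so their complement is connected. This proves the claim.

\smallskip\noindent\textsl{Conclusion.}
If $\Sigma^*$ is orientable, place $O$ in a face of $H$ and apply the claim with $k=h$. Otherwise take the curve of Proposition~\ref{prop:mstw}(2), place $O$ on it in a face, and cut along the resulting arc $\lambda^*$. We get an orientable surface in which $H$ has $\Ocal(m)$ edge pieces.

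If $S$ is non-orientable, then $\Sigma^*$ has Euler genus at least $2h+1$, so this surface has at least $h$ handles. Apply the claim with $k=h$ at an interval of $\partial O$. Regluing $\lambda^*$ makes the complement of the arcs non-orientable, as required.

If $S$ is orientable, let $j$ be the reversing index. The Euler genus of $\Sigma^*$ is even, so $\lambda^*$ is two-sided, and the cut surface has two boundary circles and at least $h-1$ handles. Apply the claim with $k=j-1$ at the interval of $\partial O$ on one circle. Remove $R$, which leaves $\Ocal(m)$ edge pieces, and apply it with $k=h-j$ at the other interval. Together with $\lambda_j=\lambda^*$ this gives the required system.
\end{proof}

\subsection{Few paths lie outside wide bands}

We return to the frame. Fix a small disk $\Delta_0$ in the interior of $S$. A \emph{strand} is an arc, made of arcs in $S$ and paths in $J$, that meets $\Delta_0$ exactly in its ends. A \emph{pass} is a set of $2u$ disjoint strands joining two disjoint intervals of $\partial\Delta_0$, in any order.

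\begin{lemma}\label{lem:pass}
The following cannot exist: $u$ passes with disjoint strands and disjoint intervals, and a subcubic tree that avoids $\Delta_0$, has one leaf on each strand, and is otherwise disjoint from the strands, where all of these together have $\Ocal(u^4)$ vertices and arcs in $S$.
\end{lemma}

\begin{proof}
Repeatedly take two cyclically consecutive unused intervals belonging to different chains of passes, and declare them joined. This arranges all passes in one chain by non-crossing connections in $\Delta_0$.

Number the strands of each pass from $1$ to $2u$ in their order at its entry. Independently for each pass, select $u$ consecutive strands, starting from a uniformly random number in $\{1,\dots,u\}$. Join the selected strands of successive passes by disjoint arcs in $\Delta_0$. This gives $u$ disjoint paths, the \emph{threads}.

Mark the strands numbered $u/2+1,\dots,3u/2$. Each of these $u^2$ strands is selected with probability at least $1/2$. Two strands of one pass never lie on the same thread. Two strands of different passes do so with probability at most $1/u$: given all earlier choices, at most one choice in the later pass achieves this.

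Independently of the random choices, split the tree into at most $8u$ subtrees, each attached to between $u/8$ and $3u/8$ marked strands. A subtree attached to $s$ marked strands is adjacent, in expectation, to at least $s/2-\binom s2/u\ge s/4$ distinct threads. For some outcome, contracting threads and subtrees thus gives a simple bipartite graph with at most $9u$ vertices and at least $u^2/4$ edges. It has a $K_{t+1}$-model, and all but at most one of its branch sets contain a thread. This contradicts Lemma~\ref{lem:sketch}.
\end{proof}

Suppose the active cuffs are coloured red and blue, and take an access disk $\Delta$ that lists the red cuffs first and has $\Delta_0$ in its interior. A linkage from red to blue cuffs then has a \emph{red order} and a \emph{blue order}. We use the following observation.
\begin{quote}
$(\dagger)$ Any $32\mu^2k$ objects with two linear orders contain $\mu$ \emph{batches} of $k$ objects each, which occupy pairwise disjoint intervals in both orders.
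\end{quote}
Indeed, split each order into $4\mu$ intervals of size $8\mu k$. Pairs of intervals sharing fewer than $k$ objects account for less than half of the objects. So a maximal matching among the other pairs has size at least $\mu$.

\begin{lemma}\label{lem:tripod}
There are only $\Ocal(u^3)$ disjoint connected subgraphs of $J$ that each contain terminals of three distinct cuffs.
\end{lemma}

\begin{proof}
Colour the cuffs red, blue, and green so that at least $2/9$ of the subgraphs meet all three colours. Take an access disk listing the colours in this order. Each of these subgraphs contains a red--blue path and a leg from it to a green terminal. If there are $64u^3$ of them, $(\dagger)$ gives $u$ batches of $2u$ paths. Extended to $\Delta_0$, they are passes. A path along the green part of the disk joins the legs into a tree. This contradicts Lemma~\ref{lem:pass}.
\end{proof}

A \emph{block} of a red--blue linkage is a maximal set of paths, consecutive in the red order, in which successive paths are also adjacent in the blue order. Its paths run in parallel through a band attached to $\Delta$. Any smaller number of parallel arcs through this band can be realised by paths of the block.

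\begin{lemma}\label{lem:blocks}
Let $\beta\le u^2$ be a power of two. If every block of a red--blue linkage in $J$ has at least $\beta$ paths, then there are $\Ocal(u^4/\beta)$ blocks.
\end{lemma}

\begin{proof}
Deleting a block reduces the number $\ell$ of blocks by at most three. So we may suppose that $\ell=\Theta(u^4/\beta)$ with a large constant. If $\beta=1$, let the \emph{strips} be the single paths. Otherwise split each block into two halves, the \emph{strips}, each with at least $\beta/2$ paths. Call two strips adjacent if they are consecutive in one of the two orders. This defines a connected graph of maximum degree at most four.

Consider the last strip $Y$ of a block and the next strip $Y'$ in the red order. If $Y$ has degree two and is not extreme in the blue order, then $Y$ and $Y'$ are also adjacent in the blue order, and their two blocks form a single block. This is impossible. Hence at least $\ell-3$ strips have degree at least three. Choose $\Omega(\ell)$ of them pairwise at distance at least three, and extend their stars to a spanning tree. It has $\Omega(\ell)$ leaves. Among the leaves select $\Omega(\ell)$ pairwise non-adjacent ones, none extreme in the red order.

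Take one path from every unselected strip, and join adjacent unselected strips along $\partial\Delta$. The result is a connected set $Y_0$ that avoids the selected strips and reaches both sides of the red foot of each of them.

Suppose $\beta<32u$. By $(\dagger)$ there are $u$ batches of $2u$ selected strips. One path from each strip gives $u$ passes, and $Y_0$ gives a tree attached to all their strands. This contradicts Lemma~\ref{lem:pass}.

Suppose now $\beta\ge32u$. Put $K=\beta/8$ and $\mu=4u^2/K$. As $\mu^2(K+1)\in\Ocal(u^4/\beta)$, there are $\mu$ batches of $K+1$ selected strips. For each batch take two sectors of $\Delta-\Delta_0$, reaching from $\Delta_0$ to its red feet and to its blue feet, with all sectors disjoint. The two sectors and one strip form a disk, to which the other $K$ strips are attached as bands. Apply Lemma~\ref{lem:nest}, with $I$ the interval where the red sector meets $\Delta_0$. We get $K/2$ nested strands, that is, $K/(4u)$ passes. Altogether there are $u$ passes, and each strip is traversed at most $K$ times.

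We claim that the strands do not disconnect the union of $\Delta-\Delta_0$ and all strips. Otherwise some non-empty set of strands, namely those with a given component on exactly one side, is crossed an even number of times by every closed curve in this union. For each selected strip, some closed curve crosses its red foot and returns through $Y_0$. So this set passes through every selected strip an even number of times. That contradicts Lemma~\ref{lem:nest}(2), since different batches use different strips.

Hence there is a subcubic tree attached to all strands that branches only in $\Delta$ and passes at most once through each of the parts into which the strands cut a strip. In total each strip is used at most $2K+1\le\beta/2$ times. Everything is therefore realised by paths of the linkage, again contradicting Lemma~\ref{lem:pass}.
\end{proof}

A \emph{wide band} of a linkage is a set of at least $u^2$ paths between the same two cuffs that is contained in a block and is consecutive there.

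\begin{lemma}\label{lem:thin}
From every red--blue linkage in $J-Z_0$ one can delete $\Ocal(u^4\log u)$ paths so that the remaining linkage is partitioned into wide bands.
\end{lemma}

\begin{proof}
For $\beta=1,2,4,\dots,u^2/2$ in turn, delete the blocks with fewer than $2\beta$ paths and recompute the blocks. By Lemma~\ref{lem:blocks}, each stage deletes $\Ocal(u^4)$ paths. All blocks now have at least $u^2$ paths. Split them at the $\Ocal(t^2)$ places where one of the two orders moves to a new cuff, and delete the parts with fewer than $u^2$ paths. This costs $\Ocal(t^2u^2)$ further paths.
\end{proof}

\section{The local structure theorem}\label{sec:local}

\subsection{Separating the cuffs}

For $Z\subseteq V(J)$, call two cuffs \emph{equivalent} if their roots lie in the same component of $J^+-Z$. The equivalence classes are the \emph{groups} of $Z$.

\begin{lemma}\label{lem:cut}
For some $h\ge0$ there are $h$ wide bands of one linkage in $J$ that form a forest on the cuffs, and a set $Z\subseteq V(J)$ of size $\Ocal(u^4\log u)$ with at least $b-h$ groups.
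\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:ck} to $J^+-Z_0$ until no two non-roots are adjacent. The non-roots now represent disjoint connected subgraphs of $J-Z_0$, which we call \emph{blobs}. The \emph{size} of a blob is the number of roots adjacent to it. Blobs of size at least two are adjacent only to roots of active cuffs.

By Lemma~\ref{lem:tripod}, there are $\Ocal(u^3)$ blobs of size at least three. Their sizes sum to $\Ocal(u^4)$. Otherwise their incidence graph with the active cuffs has a $K_{t+1}$-model, in which all but at most one branch set contain a cuff. Representing each cuff by a tree in its collar, we would contradict Lemma~\ref{lem:sketch}.

Each blob of size two contains a path between its two cuffs. These paths form a linkage $\Lcal$, which we view as a multigraph on the cuffs. Colour the cuffs according to a maximum cut, and let $\Lcal'$ consist of the red--blue paths. For every set of cuffs, at least half of the paths of $\Lcal$ leaving it belong to $\Lcal'$, since otherwise recolouring the set would enlarge the cut. Apply Lemma~\ref{lem:thin} to $\Lcal'$. Choose a maximal forest of the resulting wide bands. Let $h$ be its number of bands, and call its $b-h$ components \emph{parts}.

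For a part $P$, let $\delta(P)$ count the blobs adjacent to a root in $P$ and to a root outside $P$. Every path of $\Lcal'$ between different parts was deleted in Lemma~\ref{lem:thin}. Therefore
\[ \sum_P\delta(P)\le 4\cdot\Ocal(u^4\log u)+\Ocal(u^4). \]
Choose a root $x_P$ in each part. As the reduction preserves $\kappa$, in $J^+-Z_0$ we have $\kappa(x_P,x_{P'})\le\delta(P)$ for all $P'\ne P$.

We separate these roots in the manner of Gomory and Hu \cite{GH}. Maintain a partition of them into classes, each with a leader, starting with one class. If a class contains a non-leader $x_P$, take at most $\delta(P)$ non-roots separating $x_P$ from the leader. The members on the side of $x_P$ form a new class with leader $x_P$. Each root becomes a leader at most once. So the union $Z$ of $Z_0$ and all these separators has size at most $|Z_0|+\sum_P\delta(P)$, and it separates the $b-h$ chosen roots from each other.
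\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}
Take $h$, the bands, and $Z$ from Lemma~\ref{lem:cut}, and put $A=A_0\cup Z$. Then $|A|\in\Ocal(u^4\log u)=\Ocal(t^4\log^3t)$.

\smallskip\noindent\textsl{The surface.}
Let $\Sigma^*$ be obtained from $S$ by attaching the $h$ bands and capping. It is $\Sigma_0$ with $h$ handles added, some possibly twisted. Suppose $H$ embeds in $\Sigma^*$. Lemma~\ref{lem:forest} gives an embedding with $\Ocal(t^2)\le u^2$ arcs through each band, which contradicts Lemma~\ref{lem:sketch}. So $H$ does not embed in $\Sigma^*$. In particular $h<\binom t2$.

\smallskip\noindent\textsl{The vortices.}
Let $G^{\rm in}$ be the subgraph of $G-A$ formed by everything represented in the outer disks, by $B\setminus A$, and by the stray vertices. By Lemma~\ref{lem:wide}, it meets the remaining cells only in nodes on the cycles $\partial\Delta_i$.

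No path of $G^{\rm in}$ joins $\partial\Delta_i$ to $\partial\Delta_j$ for cuffs in different groups. Indeed, as $N>|Z|$, each railed annulus has a rail and a cycle $D_i\in\{C_1,\dots,C_N\}$ that avoid $Z$. The ring between $D_i$ and $\partial\Delta_i$ has no neighbours in $B\setminus A$. So the image of such a path in $\widetilde G$ moves from one ring to another only along paths of $J-Z$ between cycles $D_k$ and $D_l$. The rails show that the cuffs $k$ and $l$ are then equivalent.

Assign each component of $G^{\rm in}$ to the group whose cycles $\partial\Delta_i$ it meets. If it meets none, make it a cell without nodes. For a group of $s$ cuffs, add $s-1$ handles to $\Sigma_0$ and join its outer disks along them into one disk. We can do this so that the nodes of each $\partial\Delta_i$ form a segment of the new boundary. This disk is the cell of the group. We have used at most $h$ handles and may twist them as we like. After adding unused handles, we have a $\Sigma^*$-decomposition of $G-A$.

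\smallskip\noindent\textsl{Their depth.}
Consider a linkage between two disjoint segments in the cell of a group. At most $|B|$ of its paths meet $B$. Every other path stays in one outer disk $\Delta_i$ and joins two fixed disjoint segments of $\partial\Delta_i$. By Lemma~\ref{lem:disk}(2), a curve through at most $\theta$ vertices of $\Gamma$ separates these segments. Each node on it accounts for at most one path, and each hub for at most $\pi$ paths. So the depth is at most $d=|B|+b_0\theta\pi$.

\smallskip\noindent\textsl{Their number.}
At most $h<\binom t2$ groups have more than one cuff. Consider a group consisting of a single cuff $i$. If its cell has no cross, subdivide it into non-vortex cells by the Two Paths Theorem.

Otherwise, the image of the cross in $\widetilde G$ is again a cross. Since $N$ is large, there are $c_0$ rails, and an annulus spanned by $c_0$ consecutive cycles among $C_1,\dots,C_N$, that avoid $Z$. Apply Proposition~\ref{prop:comb}. The parts of the two new paths inside the middle cycle are disjoint paths of $J-Z$ with ends on rails. Two of them have alternating ends, since otherwise the cross could be redrawn in $\Delta_i$ without crossings. Extend these two along their rails to terminals. We obtain a cross in $J$ on cuff $i$, and the crosses of different groups are disjoint. By Lemma~\ref{lem:private}(2), there are fewer than $\binom t2$ such groups. Fewer than $t^2$ vortices remain in total.

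\smallskip\noindent\textsl{The central set.}
For each vortex take a path decomposition along its nodes in which consecutive bags share at most $d$ vertices. Let $X$ consist of $A$, all nodes, and all vertices shared by consecutive bags. Each component of $G-X$ lies in a non-vortex cell or in a bag. So the torso of $X$ has an $(|A|,t^2,2d)$-almost embedding in $\Sigma^*$, and each component has at most $D=|A|+2d+3$ neighbours.

Each outer disk contains at most one anchor, so at least $q-b_0>D$ anchors belong to $X$. A component containing a row of $W$ would contain every column that avoids its neighbourhood, and hence one of these anchors. This is impossible, so $X$ is $W$-central. Finally, $d$ and the order of $W$ are polynomial in $t$.
\end{proof}

\section{A quadratic lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $k=\lceil(t-3)(t-4)/6\rceil-1$. Take a very large grid with a large wall $W$ in it. Add $k$ edges $x_iy_i$, the \emph{jumps}, whose ends are very far from each other and from the perimeter. Call this graph $G$.

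Consider a $K_t$-model in $G$ with trees as branch sets, and suppose that $k'$ jumps lie in these trees. Deleting all jumps leaves a planar minor with $t+k'$ vertices. Hence
\[ \tbinom t2\le3(t+k')-6+(k-k')\le3t-6+3k, \]
which is false. So $G$ is $K_t$-minor-free.

Let the torso of a $W$-central set $X$ have an $(a,b,d)$-almost embedding, with apex set $A$, in a surface of Euler genus $g$ where $K_t$ does not embed. By the Map Colour Theorem \cite{Rin}, $g<(t-3)(t-4)/6$. It suffices to prove $g\ge2(k-a)$, so assume $a<k$. Below, ``bounded'' means bounded in terms of $t$, $b$, and $d$. The cliques of the torso have bounded size. By centrality, so do the components of $G-X$.

We claim that, for some bounded $\ell$, each vortex has fewer than $\ell^4$ vertices at distance at least $\ell$ from the perimeter. Otherwise, by \cite[Lemma 4.3]{DFHT}, the grid has an $(\ell\times\ell)$-grid model in which every branch set meets the vortex. A large subgrid of it avoids $A$ and survives in the torso. Delete $A$ and add a vertex to all bags of this vortex, adjacent to all its vertices. The result almost embeds without apices, yet has a minor of radius one and large treewidth. For large $\ell$ this contradicts a theorem of Grohe \cite{Gro}.

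Divide the grid into square tiles of bounded size, larger than the components of $G-X$. The vertices of $X$ in a tile induce a connected subgraph of the torso, and adjacent tiles give adjacent subgraphs. Away from the perimeter, a bounded number of tiles meet $A$ or a vortex. Contract the other tiles. We obtain an embedded grid, with a bounded number of vertices missing, outside the vortex disks.

For at least $k-a$ indices $i$, both $x_i$ and $y_i$ are far from $A$. For each of them, take many well-spaced concentric square cycles of the contracted grid around $x_i$, away from the missing vertices. At most $g$ of them are one-sided. On each, choose a non-corner vertex with its surrounding $(3\times3)$-subgrid. At most $g$ of these disjoint subgrids inherit a non-planar embedding. So some cycle $C_i$ is two-sided and has a vertex $v_i$ at which the rotation is that of the grid.

Let $D_i$ be a closed walk in the contracted torso minus $A$ that leaves the tile of $x_i$, crosses $C_i$ at $v_i$, continues to the tile of $y_i$, and returns through the jump. We can choose it to avoid the rest of $C_i$ and all other $C_j$. Draw its vortex edges inside the vortex disks. The intersection numbers modulo $2$ satisfy $C_i\cdot C_j=0$ for all $i,j$, and $C_i\cdot D_j=1$ exactly when $i=j$. The intersection matrix of these curves is therefore non-singular, and $g\ge2(k-a)$.
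\end{proof}

The jumps in this example are bands consisting of a single path, whereas our upper bound needs about $t^2$ paths before it treats a band as a handle. This accounts for the gap between Theorems~\ref{thm:main} and~\ref{thm:lower}. We leave open whether $f(t)\in\Ocal(t^2)$ is possible.

\end{document}
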